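\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\kO}{\mathfrak O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\mS}{\mathscr S}
\newcommand{\ol}{\overline}
\newcommand{\Rw}[1]{\overline{\mathcal R(#1)}^{\,w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\parskip=6pt
\parindent=0pt

\title{A short proof of the stability of energy-minimizing\\ travelling waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buffoni and Burton proved conditional energetic stability for the set of periodic water waves that minimize the total energy, given the circulation, the horizontal impulse and a weakly closed rearrangement class of vorticities. We give a short proof of their theorem, including the existence of minimizers, under the same hypotheses and for the same distance. Their energy bound turns out to make each free surface a graph in sheared coordinates. Compactness then follows from weak convergence of the velocity fields extended by zero, and stability from a single conserved functional. No conformal map, estimate of Lagrange multipliers or auxiliary transport problem enters the compactness argument, and the wave speed is recovered afterwards from one integral identity.
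\end{abstract}

\section{Introduction}

Fix a period $P>0$ and a mean depth $Q>0$. Sets and functions in the upper half-plane that are $P$-periodic in $x_1$ are regarded as living on the half-cylinder $\Sigma=(\RR/P\mathbb Z)\times(0,\infty)$, so integrals and norms refer to one period. We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$, put $\Sigma_R=\Sigma\cap\{x_2<R\}$ and call $\{x_2=0\}$ the bed.

As in \cite{BB}, a periodic domain $\Om$ of area $PQ$ belongs to the class $\kO$ if there is a $C^{1,1/4}$ map $F:\RR^2\to\RR^2$ such that
\begin{itemize}
\item $F$ takes the strip $\RR\times[0,Q]$ diffeomorphically onto $\ol\Om$;
\item on this strip, $F$ fixes the points of the bed and commutes with translation by $(P,0)$;
\item the free surface $\mS=F(\RR\times\{Q\})$ lies in $\{x_2>0\}$.
\end{itemize}
The flat domain is $\Om_Q=\Sigma_Q$. Let $\sP_Q$ consist of the injective curves $p=(X,Y)\in H^2_{loc}(\RR,\RR^2)$ of constant speed, with $X(0)=0$ and $p(s+P)=p(s)+(P,0)$, whose image is the free surface of some $\Om\in\kO$. The length of one period is $\ell\geq P$, the curvature is $\sigma$, and
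\begin{equation}\label{bend}
B=\int_0^\ell\sigma^2\,dS=(P/\ell)^3\int_0^P|p''|^2\,ds .
\end{equation}

A \emph{state} is a pair $w=(p,\psi)$, where $p\in\sP_Q$ and the stream function $\psi\in H^1(\Om)$ vanishes on the bed and has vorticity $\zeta=-\Delta\psi\in L^2(\Om)$. The set of states is $W$. Solving the Dirichlet problem shows that these are the triples $(\Om,\xi,\zeta)$ of \cite{BB}, with $\xi=\psi|_{\mS}$, together with a choice of parametrization. We denote by $\chi$ the characteristic function of $\Om$, and we extend
\[
v=\nabla\psi\quad\text{and}\quad\zeta
\]
\emph{by zero} outside $\Om$. Objects attached to states $w_n$, $w_*$, $\ol w$ carry the same decoration as the state.

The circulation, horizontal impulse and total energy of a state are
\begin{gather}
C(w)=\int_\Om\big(v\cdot\nabla\widehat\psi-\zeta\widehat\psi\big)\,dx,\qquad
I(w)=\int_\Om v\cdot e_2\,dx,\label{CI}\\
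\sL(w)=\tfrac12\|v\|^2+g\int_\Om x_2\,dx+T(\ell-P)^\beta+EB.\label{L}
\end{gather}
Here $g,T,E>0$ and $\beta\geq1$ are constants, $e_2=(0,1)$, and $\widehat\psi\in H^1(\Om)$ equals $0$ on the bed and $1$ on $\mS$. The value of $C$ does not depend on the choice of $\widehat\psi$.

Fix $\mu,\nu\in\RR$ and $\zeta_Q\in L^2(\Om_Q)$. Let $\sR(\Om)$ be the set of rearrangements of $\zeta_Q$ on $\Om$, and $\Rw\Om$ its weak closure in $L^2(\Om)$. We study
\[
V=\{w\in W:\ C(w)=\mu,\ I(w)=\nu,\ \zeta\in\Rw\Om\},\qquad m=\inf_V\sL,
\]
and the set of minimizers $D=\{w\in V:\sL(w)=m\}$.

Building on the variational theory of Burton and Toland \cite{BT}, Buffoni and Burton \cite[Theorems 4.3 and 5.2]{BB} showed that, under two hypotheses (M1) and (M2) recalled in Section~\ref{s:min}, the set $D$ is non-empty and stable. These are Theorems~\ref{t:exist} and~\ref{t:stab} below, and their proofs here use no result from either paper. The Euler--Lagrange conditions that identify minimizers as travelling waves \cite[Proposition 2.3 and Theorem 3.1]{BB} are separate statements, which are neither needed nor reproved.

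{\bf Where the argument becomes shorter.}
The proof in \cite{BB} first optimizes the boundary values of $\psi$, using a conformal map and explicit Lagrange multipliers. It then straightens the varying domains and bounds the multipliers by contradiction, to obtain compactness of the optimized states. Finally it constructs a ``follower'', a second solution of the transport equation, for which existence, uniqueness and control of the support are required. We make three changes.

First, (M2) forces the tangent angle of the surface to vary by less than $\pi$. After a shear the domains are therefore subgraphs, and neither self-intersections nor the regularity of the limit domain need separate discussion. Second, we prove compactness for arbitrary states. The constraints \eqref{CI} are linear in $(v,\zeta)$, so weak limits suffice. The optimized state, needed only because it occurs in the distance of \cite{BB}, is an orthogonal projection. Third, we measure the failure of the vorticity constraint by a convex functional of the distribution of $\zeta$. This functional is conserved, so no follower is needed.

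{\bf Related work.}
Deducing stability from compactness of minimizing sequences is the method of Cazenave and Lions \cite{CL}. Burton \cite{Bu05} developed it for rearrangement classes, and the followers of \cite{BB} come from that paper. For Euler flows in fixed domains, stability has since been formulated using only conservation of the vorticity distribution, by Burton \cite{Bu21} and Wang \cite{Wa} among others. The description of a weakly closed rearrangement class by convex integrals is classical; see \cite{Ry,BM} and, in hydrodynamics, \cite{DD}. Lemma~\ref{l:shear} applies the Modica--Mortola inequality \cite{MM} to the tangent angle, as Miura \cite{Mi} did for elastic curves. It is a periodic, oblique relative of the graphicality threshold of Miura and Rupp \cite{MR}. Lemma~\ref{l:height} is the Dido-type bound of \cite{BT,BB}. The Appendix is the commutator argument of DiPerna and Lions \cite{DL}, with a shifted mollifier of the kind used in \cite{BL,Bo}.

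Apart from textbook analysis and the isoperimetric inequality, the only result we quote without proof is Ryff's theorem, stated in Section~\ref{s:fixed}.

{\bf Plan of the paper.}
Section~\ref{s:fixed} contains two facts about a fixed domain. Compactness and existence are proved in Section~\ref{s:min} and stability in Section~\ref{s:stab}. The Appendix shows that the vorticity of a regular flow keeps its distribution.

\section{The problem on a fixed domain}\label{s:fixed}

\begin{lemma}\label{l:proj}
Let $w=(p,\psi)\in W$ with $\Om\neq\Om_Q$. Exactly one state $\ol w=(p,\ol\psi)$ has the same vorticity, circulation and impulse as $w$ and satisfies $\ol\psi=\lambda_1x_2+\lambda_2$ on $\mS$ for some $\lambda_1,\lambda_2\in\RR$. These constants are unique, and
\begin{equation}\label{pyth}
\sL(w)-\sL(\ol w)=\tfrac12\|v-\ol v\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The functions in $H^1(\Om)$ that vanish on the bed form a Hilbert space for the Dirichlet inner product. The boundary condition says that $\ol\psi$ lies in the closed subspace
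\[
\mathcal K=H^1_0(\Om)+\operatorname{span}\{x_2,\widehat\psi\}.
\]
The vorticities agree if and only if $\psi-\ol\psi\perp H^1_0(\Om)$. In that case, by \eqref{CI}, the impulses and circulations agree if and only if $\psi-\ol\psi$ is also orthogonal to $x_2$ and $\widehat\psi$. So $\ol\psi$ is precisely the orthogonal projection of $\psi$ onto $\mathcal K$, and \eqref{pyth} is Pythagoras' theorem. The constants are unique because $x_2$ is not constant on $\mS$.
\end{proof}

Let $J$ be the set of convex $1$-Lipschitz functions $j:\RR\to\RR$ with $j(0)=0$. For $\zeta\in L^2(\Sigma)$ of bounded support, put
\[
N(\zeta)=\big(\|\zeta\|-\|\zeta_Q\|\big)_++\sup_{j\in J}\int_\Sigma\big(j(\zeta)-j(\zeta_Q)\big)\,dx .
\]
Both terms are non-negative, since $0\in J$, and both depend only on the distribution of $\zeta$. If $U\subset\Sigma$ is bounded and open, then on $L^2(U)$ the functional $N$ is convex and Lipschitz with constant $1+|U|^{1/2}$. In particular it is weakly lower semicontinuous there.

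Write $\zeta^*$ for the decreasing rearrangement of $\zeta\in L^2(\Om)$ on $(0,PQ)$. Ryff's theorem (\cite{Ry}; see also \cite[Lemma 2.2]{BM}) states that $\zeta\in\Rw\Om$ if and only if
\begin{equation}\label{ryff}
\int_0^r\zeta^*\leq\int_0^r\zeta_Q^*\quad\text{for }0<r\leq PQ,\text{ with equality for }r=PQ.
\end{equation}

\begin{lemma}\label{l:N}
Let $\Om\in\kO$ and $\zeta\in L^2(\Om)$. Then
\[
N(\zeta)\leq\big(1+\sqrt{PQ}\big)\dist_{L^2}\big(\zeta,\Rw\Om\big),
\]
and $N(\zeta)=0$ if and only if $\zeta\in\Rw\Om$.
\end{lemma}

\begin{proof}
Since $N$ vanishes on $\sR(\Om)$, it vanishes on the weak closure, and the Lipschitz bound gives the inequality. Conversely, let $N(\zeta)=0$. The choices $j(s)=\pm s$ give the equality in \eqref{ryff}. For $0<r<PQ$ take $k=\zeta_Q^*(r)$ and $j(s)=(s-k)_+-(-k)_+$. As $|\Om|=|\Om_Q|$,
\[
\int_0^r\zeta^*\leq kr+\int_\Om(\zeta-k)_+\,dx\leq kr+\int_{\Om_Q}(\zeta_Q-k)_+\,dx=\int_0^r\zeta_Q^*.\qedhere
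\]
\end{proof}

\section{Existence and compactness of minimizers}\label{s:min}

We start with the geometry of the surface. In the first lemma the curve is not assumed to be injective.

\begin{lemma}\label{l:shear}
Let $p=(X,Y)\in H^2_{loc}(\RR,\RR^2)$ have constant speed and satisfy $p(s+P)=p(s)+(P,0)$. If $(\ell-P)B\leq\pi^2$, there is $\kappa\in\RR$ such that $X'+\kappa Y'>0$ everywhere.
\end{lemma}

\begin{proof}
Let $\theta\in H^1_{loc}(\RR)$ be the tangent angle as a function of arc length. Then $\int_0^\ell(1-\cos\theta)=\ell-P$ and $\int_0^\ell\theta'^2=B$. With $G(a)=\int_0^a\sqrt{1-\cos t}\,dt$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mm}
\int_0^\ell|(G\circ\theta)'|\leq\sqrt{(\ell-P)B}\leq\pi .
\end{equation}
The $2\pi$-periodic function $\sqrt{1-\cos t}$ is at most $1$ on $[-\pi/2,\pi/2]$ and at least $1$ on $[\pi/2,3\pi/2]$. Hence, for every $a$,
\begin{equation}\label{G}
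G(a+\pi)-G(a)\geq 2G(\pi/2)=4(\sqrt2-1)>\pi/2 .
\end{equation}
By \eqref{mm} and \eqref{G}, $|\theta(\ell)-\theta(0)|<2\pi$. This difference is a multiple of $2\pi$, so $\theta$ is periodic. Now \eqref{mm} gives $2\big(G(\max\theta)-G(\min\theta)\big)\leq\pi$, and \eqref{G} gives $\max\theta-\min\theta<\pi$.

If $\alpha$ is the midpoint of the range of $\theta$, it follows that $X'\cos\alpha+Y'\sin\alpha>0$. Integration over a period shows that $\cos\alpha>0$, and we take $\kappa=\tan\alpha$.
\end{proof}

Whenever $X'+\kappa Y'>0$, we use the area-preserving coordinates
\[
y_1=x_1+\kappa x_2,\qquad y_2=x_2 .
\]
The curve is then the graph $y_2=h(y_1)$ of $h=Y\circ(X+\kappa Y)^{-1}$, which is $P$-periodic and, like $p$, of class $C^{1,1/2}$. If $h>0$, the region between the bed and the curve is
\begin{equation}\label{sub}
\Om=\{0<y_2<h(y_1)\}.
\end{equation}
It has area $PQ$ exactly when $h$ has mean $Q$. In that case $\Om\in\kO$, as the map
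\[
F(z)=\big(z_1-\kappa z_2h(z_1)/Q,\ z_2h(z_1)/Q\big)
\]
shows. For a state on such a domain and for almost every $y_1$,
\begin{equation}\label{line}
\psi(y_1,y_2)=\int_0^{y_2}v(y_1,t)\cdot(-\kappa,1)\,dt,\qquad 0\leq y_2\leq h(y_1),
\end{equation}
where the arguments are $y$-coordinates and $y_2=h(y_1)$ gives the trace on $\mS$.

For $L>P$, let $A(L)$ be the area between a circular arc of length $L$ and its chord of length $P$.

\begin{lemma}\label{l:height}
Let $p\in\sP_Q$ satisfy $(\ell-P)B\leq\pi^2$ and $\ell\leq L$, where $L>P$. Then
\[
Q-A(L)/P\leq Y\leq Q+L .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:shear} puts $\Om$ in the form \eqref{sub}. Thus $\min Y\leq Q$, which gives the upper bound. Join a lowest point of the surface to its translate by $(P,0)$. The area between this chord and the surface is $P(Q-\min Y)$. Take the circle through the two points whose arc above the chord has length $L$, and let $r$ be its radius. Its lower arc and one period of the surface form a Jordan curve of length at most $2\pi r$. By the isoperimetric inequality,
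\[
P(Q-\min Y)+\pi r^2-A(L)\leq\pi r^2.\qedhere
\]
\end{proof}

If $\chi_Q$ is the characteristic function of $\Om_Q$, then $(\chi-\chi_Q)(x_2-Q)\geq0$. Integrating, we find $\int_\Om x_2\,dx\geq PQ^2/2$, so every state satisfies
\begin{equation}\label{coer}
\tfrac12\|v\|^2+T(\ell-P)^\beta+EB\leq\sL(w)-\tfrac g2PQ^2 .
\end{equation}

The hypotheses of \cite{BB} are the following.
\begin{itemize}
\item[(M1)] No state in $V$ has $\Om=\Om_Q$.
\item[(M2)] There is a real number $\sL_0>m$ such that $\Lambda=\sL_0-\frac g2PQ^2$ and $L=P+(\Lambda/T)^{1/\beta}$ satisfy
\[
A(L)<PQ\qquad\text{and}\qquad\Lambda(L-P)<E\pi^2 .
\]
\end{itemize}
In the notation of that paper, $A(L)=\frac{P^2}{2\pi}a(2\pi L/P)$. Data satisfying both hypotheses are exhibited there after Theorem 4.3. Note that (M2) and \eqref{coer} make $m$ finite and $\Lambda$ positive.

\begin{theorem}\label{t:exist}
If {\rm(M2)} holds, then $D\neq\emptyset$.
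\end{theorem}

Define, for $w\in W$,
\begin{equation}\label{Phi}
\Phi(w)=\big(\sL(w)-m\big)_++|C(w)-\mu|+|I(w)-\nu|+N(\zeta).
\end{equation}
By Lemma~\ref{l:N}, $\Phi$ tends to zero along any minimizing sequence in $V$. Theorem~\ref{t:exist} is therefore contained in the next result, in which $H^*$ denotes the dual of $H^1((0,P)\times\RR)$.

\begin{theorem}\label{t:comp}
Assume {\rm(M2)}, and let $w_n\in W$ satisfy $\Phi(w_n)\to0$. Then $\sL(w_n)\to m$, and there is $w\in D$ such that, along a subsequence,
\[
p_n\to p\ \text{ in }H^2(0,P),\qquad v_n\to v\ \text{ in }L^2(\Sigma),\qquad\zeta_n\to\zeta\ \text{ in }H^*.
\]
Moreover $\Om$ and these $\Om_n$ have the form \eqref{sub} with a common $\kappa$, and $h_n\to h$ uniformly.
\end{theorem}

\begin{proof}
We pass to subsequences without relabelling.

\emph{The surfaces.} For large $n$ we have $\sL(w_n)\leq\sL_0$. By \eqref{coer} and (M2),
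\[
\ell_n\leq L,\qquad B_n\leq\Lambda/E,\qquad(\ell_n-P)B_n\leq\pi^2 .
\]
Lemma~\ref{l:height} gives $b\leq Y_n\leq R_0$, where $b=Q-A(L)/P>0$ and $R_0=Q+L$. Together with $X_n(0)=0$ and \eqref{bend}, this bounds $p_n$ in $H^2(0,P)$. So $p_n$ converges, weakly in $H^2(0,P)$ and strongly in $C^1$, to a curve $p$ of constant speed with $X(0)=0$ and $p(s+P)=p(s)+(P,0)$. Also $\ell_n\to\ell$ and $B\leq\liminf B_n$.

Lemma~\ref{l:shear} thus applies to $p$ and provides $\kappa$. By $C^1$ convergence, $X_n'+\kappa Y_n'>0$ for large $n$, and $h_n\to h$ uniformly. Hence $h\geq b$ and $h$ has mean $Q$, so $p\in\sP_Q$. Moreover $\chi_n\to\chi$ almost everywhere.

\emph{The flows.} The norms $\|v_n\|$ are bounded by \eqref{coer}, the norms $\|\chi_n\psi_n\|$ by \eqref{line}, and the norms $\|\zeta_n\|$ because $N(\zeta_n)\to0$. Let $v,\psi,\zeta$ be weak limits of $v_n,\chi_n\psi_n,\zeta_n$ in $L^2(\Sigma_{R_0})$. They vanish outside $\Om$, since $\chi_n\to\chi$.

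For $0<\eta<b$, the set $\{0<y_2<h(y_1)-\eta\}$ lies in $\Om_n$ for large $n$, and on it $\psi_n\rightharpoonup\psi$ in $H^1$. These sets exhaust $\Om$. Consequently $\nabla\psi=v$ and $-\Delta\psi=\zeta$ in $\Om$, and $\psi$ vanishes on the bed. Thus $w=(p,\psi)\in W$.

The single function $\widehat\psi=\min\{x_2/b,1\}$ can be used in \eqref{CI} for $w$ and for all $w_n$, and the integrals can be taken over $\Sigma_{R_0}$. Weak convergence then gives $C(w)=\mu$ and $I(w)=\nu$. Also $N(\zeta)\leq\liminf N(\zeta_n)=0$, so $w\in V$ by Lemma~\ref{l:N}.

\emph{Strong convergence.} The two middle terms of \eqref{L} converge, and the other two are lower semicontinuous. Therefore
\[
m\leq\sL(w)\leq\liminf\sL(w_n)\leq\limsup\sL(w_n)\leq m .
\]
So $w\in D$, and $\|v_n\|\to\|v\|$ and $B_n\to B$ separately. Weak convergence and convergence of norms give $v_n\to v$ and $p_n''\to p''$ in $L^2$. The inclusion $L^2(\Sigma_{R_0})\subset H^*$ is compact, by Rellich's theorem and duality, so $\zeta_n\to\zeta$ in $H^*$.

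The argument applies to every subsequence of the original sequence, so $\sL(w_n)\to m$ along the whole sequence.
\end{proof}

\section{Stability}\label{s:stab}

Assume (M1) and (M2) from now on. We first recall the distance used in \cite{BB}. For a state with $\Om\neq\Om_Q$, continue the function $\ol\psi$ of Lemma~\ref{l:proj} above the surface by $\lambda_1x_2+\lambda_2$. On $\Sigma$ we then have
\begin{equation}\label{ext}
\nabla\ol\psi=\ol v+\lambda_1(1-\chi)e_2 .
\end{equation}
Fix any $R>0$; a particular large value is taken in \cite{BB}. For two states with non-flat domains, set
\begin{align}
\dist_0(w,w_*)={}&\inf_{s\in[0,P]}\|p(s+\cdot)-p_*\|_{H^2(0,P)}+\|\zeta-\zeta_*\|_{H^*}\notag\\
&+\|v-\ol v\|+\|v_*-\ol v_*\|+\|\nabla\ol\psi-\nabla\ol\psi_*\|_{L^2(\Sigma_R)},\label{d0}
\end{align}
except when $\Om=\Om_*$ and $\ol\psi=\ol\psi_*$, in which case the distance is $\|\zeta-\zeta_*\|_{H^*}+\|v-v_*\|$. By the triangle inequality, the right side of \eqref{d0} is an upper bound in that case too.

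\begin{lemma}\label{l:dist}
For every $\eps>0$ there is $\eta>0$ such that each $w\in W$ with $\Phi(w)<\eta$ satisfies $\Om\neq\Om_Q$ and $\dist_0(w,D)<\eps$.
\end{lemma}

\begin{proof}
Let $\Phi(w_n)\to0$, and take the subsequence and the limit $w\in D$ from Theorem~\ref{t:comp}. It suffices to show that $\Om_n\neq\Om_Q$ for large $n$ and that $\dist_0(w_n,w)\to0$. By (M1), $h\not\equiv Q$, and the first assertion follows because $h_n\to h$.

Lemma~\ref{l:proj} gives $\Phi(\ol w_n)\leq\Phi(w_n)$. By Theorem~\ref{t:comp}, both $\sL(w_n)$ and $\sL(\ol w_n)$ tend to $m$, so $\|v_n-\ol v_n\|\to0$ by \eqref{pyth}. Since $\ol w\in V$ and $w$ is a minimizer, \eqref{pyth} also gives $\ol v=v$. Hence $\ol v_n\to\ol v$ in $L^2$. In view of \eqref{ext} and \eqref{d0}, it only remains to prove that $\lambda_{1,n}\to\lambda_1$.

Apply \eqref{line} to $\ol\psi_n$ at $y_2=h_n(y_1)$, where its value is $\lambda_{1,n}h_n+\lambda_{2,n}$. Multiply by $h-Q$, which has mean zero, and integrate in $y_1$:
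\[
\lambda_{1,n}\int_0^Ph_n(h-Q)\,dy_1=\int_{\Sigma_{R_0}}\big(h(y_1)-Q\big)\,\ol v_n\cdot(-\kappa,1)\,dy .
\]
The same identity holds with $\lambda_1,h,\ol v$ in place of $\lambda_{1,n},h_n,\ol v_n$. The right sides converge, and the integral on the left tends to $\int_0^P(h-Q)^2\,dy_1>0$. Thus $\lambda_{1,n}\to\lambda_1$.
\end{proof}

{\bf Definition.}
Let $0<\ol t\leq\infty$. A family of states $w(t)$, $0\leq t<\ol t$, is a \emph{regular flow} if the following hold.
\begin{itemize}
\item[(i)] $\sL(w(t))$, $C(w(t))$ and $I(w(t))$ are independent of $t$.
\item[(ii)] The domains $\Om(t)$ lie in a fixed bounded subset of $\Sigma$, and $\zeta\in C([0,\ol t),L^2(\Sigma))$.
\item[(iii)] There is $\Psi\in L^\infty((0,\ol t),H^2(\Sigma))$, with $\Psi(t)|_{\Om(t)}=\psi(t)$ for almost all $t$, such that $u=(\partial_2\Psi,-\partial_1\Psi)$ satisfies
\[
\partial_t\zeta+\dv(\zeta u)=0
\]
in the sense of distributions on $(0,\ol t)\times\Sigma$.
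\end{itemize}
The definition in \cite{BB} asks in addition that $\chi(t)$ be continuous in $L^2$ and transported by $u$. We do not use these two conditions.

\begin{theorem}\label{t:stab}
Assume {\rm(M1)} and {\rm(M2)}. For every $\eps>0$ there is $\delta>0$ with the following property. If $w(t)$, $0\leq t<\ol t$, is a regular flow with
\begin{gather*}
\sL(w(0))<m+\delta,\qquad\dist_{L^2}\big(\zeta(0),\Rw{\Om(0)}\big)<\delta,\\
|C(w(0))-\mu|<\delta,\qquad|I(w(0))-\nu|<\delta,
\end{gather*}
then $\Om(t)\neq\Om_Q$ and $\dist_0(w(t),D)<\eps$ for all $t\in[0,\ol t)$.
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma~\ref{l:dist} and put $\delta=\eta/(4+\sqrt{PQ})$. By Lemma~\ref{l:N}, $\Phi(w(0))<\eta$. The first three terms of \eqref{Phi} are constant along the flow, by (i).

The field $u$ is divergence free, and $u_2=-\partial_1\Psi$ vanishes on the bed because $\Psi$ does. By Proposition~\ref{p:trans} below, $\zeta(t)$ is a rearrangement of $\zeta(0)$, so $N(\zeta(t))$ is constant too. Hence $\Phi(w(t))<\eta$ for all $t$, and Lemma~\ref{l:dist} applies.
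\end{proof}

{\bf Remarks.}
{\bf 1.} As in \cite{BB}, the stability is conditional: the theorem applies for as long as a regular flow exists, and does not assert that one does.

{\bf 2.} Hypothesis (M1) was used only in Lemma~\ref{l:dist}. Under (M2) alone, Theorem~\ref{t:comp} and the conservation of $\Phi$ give stability of $D$ for the distance
\[
\inf_{s\in[0,P]}\|p(s+\cdot)-p_*\|_{H^2(0,P)}+\|\zeta-\zeta_*\|_{H^*}+\|v-v_*\|,
\]
with flat domains allowed. Under both hypotheses, this variant is Remark~3 after Theorem 5.2 in \cite{BB}.

{\bf 3.} Buffoni and Burton ask whether minimizers can have surfaces that are not graphs. If $\beta=1$, this cannot happen under (M2). Indeed, \eqref{coer} then gives $(\ell-P)B\leq\Lambda^2/(4TE)<\pi^2/4$, so the integral in \eqref{mm} is less than $\pi/2$. At a highest point $X'=X'+\kappa Y'>0$, so we may take $\theta=0$ there. If $|\theta|$ reached $\pi/2$, the integral would be at least $2G(\pi/2)>\pi/2$. Thus $X'>0$ everywhere.

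\section{Appendix: conservation of the vorticity distribution}

\begin{prop}\label{p:trans}
Let $u\in L^\infty((0,\ol t),H^1(\Sigma,\RR^2))$ be divergence free, with $u_2=0$ on the bed for almost all $t$. Let $\zeta\in C([0,\ol t),L^2(\Sigma))$ vanish outside a fixed bounded set and satisfy $\partial_t\zeta+\dv(\zeta u)=0$ in the sense of distributions on $(0,\ol t)\times\Sigma$. Then every $\zeta(t)$ is a rearrangement of $\zeta(0)$.
\end{prop}

\begin{proof}
Fix $t_1<\ol t$. Choose $\rho\in C_c^\infty(\RR\times(0,\infty))$ with $\rho\geq0$ and $\int\rho=1$, and set
\[
\zeta_\eps(t,x)=\int\zeta(t,x+\eps z)\rho(z)\,dz,\qquad x\in\ol\Sigma .
\]
Only points strictly above the bed are sampled, so the translated kernel is an admissible test function for every $x\in\ol\Sigma$. This gives
\[
\partial_t\zeta_\eps=\frac1\eps\int(\zeta u)(x+\eps z)\cdot\nabla\rho(z)\,dz,\qquad
\nabla\zeta_\eps=-\frac1\eps\int\zeta(x+\eps z)\nabla\rho(z)\,dz .
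\]
Thus $\zeta_\eps$ is Lipschitz on $[0,t_1]\times\ol\Sigma$, has bounded support, and satisfies
\[
\partial_t\zeta_\eps+u\cdot\nabla\zeta_\eps=r_\eps:=\int\zeta(x+\eps z)\,\frac{u(x+\eps z)-u(x)}{\eps}\cdot\nabla\rho(z)\,dz .
\]
For almost every $t$ and each $z$ in the support of $\rho$, the difference quotient has $L^2$ norm at most $|z|\,\|\nabla u\|$ and tends to $(z\cdot\nabla)u$ in $L^2$ as $\eps\to0$. Also $\zeta(\cdot+\eps z)\to\zeta$ in $L^2$. Since $\int z_k\partial_i\rho\,dz=-\delta_{ik}$, we obtain
\[
\|r_\eps\|_{L^1(\Sigma)}\leq c_\rho\|\zeta\|\,\|\nabla u\|,\qquad r_\eps\to-\zeta\dv u=0\ \text{ in }L^1(\Sigma).
\]
By dominated convergence, $r_\eps\to0$ in $L^1((0,t_1)\times\Sigma)$.

Let $j\in C^1(\RR)$ have bounded derivative and $j(0)=0$. The assumptions on $u$ give $\int_\Sigma u\cdot\nabla j(\zeta_\eps)\,dx=0$. Multiplying the equation for $\zeta_\eps$ by $j'(\zeta_\eps)$ and integrating therefore yields
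\[
\Big|\int_\Sigma j(\zeta_\eps(t_1))\,dx-\int_\Sigma j(\zeta_\eps(0))\,dx\Big|\leq\|j'\|_\infty\|r_\eps\|_{L^1((0,t_1)\times\Sigma)} .
\]
Letting $\eps\to0$, we get $\int_\Sigma j(\zeta(t_1))\,dx=\int_\Sigma j(\zeta(0))\,dx$. Take $j=f-f(0)$ with $f\in C^1_c(\RR)$ arbitrary. It follows that $\zeta(t_1)$ and $\zeta(0)$ have the same distribution on any bounded set containing both supports.
\end{proof}

\end{document}
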